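# Garsia–Haiman bases beyond hooks and two columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit monomial bases of the Garsia–Haiman module for every partition whose diagram does not contain $(3,3,2)$. The bases are valid over $\mathbb Z$ and over every field, and the proof does not use the $n!$ theorem. For an arbitrary partition, we also construct a monomial basis of the component of second-highest degree in either set of variables.

## 1. Introduction

Let $\mu\vdash n$ have column heights $h_1\ge\dots\ge h_a>0$. Its cells are the pairs $(r,j)$ with $0\le r<h_j$, row $0$ being the bottom row. Put
$$\Delta_\mu=\det\big(x_i^{\,r}y_i^{\,j-1}\big)_{i\in[n],\ (r,j)\in\mu}.$$
This polynomial has degree $N=\sum_j\binom{h_j}2$ in $x$ and degree $N'=\sum_j(j-1)h_j$ in $y$.

Let $\Bbbk$ be a field or $\mathbb Z$. Let $\varphi$ be the linear form on $\Bbbk[x_1,\dots,x_n,y_1,\dots,y_n]$ sending each monomial to its coefficient in $\Delta_\mu$, and define
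$$R_\mu(\Bbbk)=\Bbbk[x,y]\big/\{f:\varphi(fg)=0\text{ for all }g\}.$$
Over $\mathbb Q$, the constant term of $f(\partial)\Delta_\mu$ is a fixed nonzero multiple of $\varphi(f)$. So $R_\mu(\mathbb Q)$ is the Garsia–Haiman module, denoted $\mathbf H'_\mu$ in [ARR]. The map $f\mapsto f(\partial)\Delta_\mu$ identifies it with the space $\mathbf H_\mu$ spanned by the derivatives of $\Delta_\mu$.

Haiman [H] proved that $\dim R_\mu(\mathbb Q)=n!$, and Griffeth [Gr] recently gave another proof. Finding an explicit basis for general $\mu$ is an open problem [Ch, Problem 1].

### Previous results

The following are, to my knowledge, the best previous results.

* **Hooks.** Bases were given by Garsia and Haiman [GH], Aval [Av], Adin, Remmel and Roichman [ARR], and Gillespie [Gi], among others. The basis theorem [ARR, Theorem 1.5] multiplies explicit monomials by arbitrary bases of two coinvariant algebras, one for the leg and one for the arm.
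* **Two columns or two rows.** Assaf and Garsia [AG] constructed a basis. Khoroshkin and Makedonskyi [KM] gave generators and relations.
* **Shapes $(a,2,1^p)$.** Reiner [R] proved the $n!$ conjecture for these generalized hooks.
* **Arbitrary shapes.** Bases are known in $x$-degree $0$, by Garsia–Procesi [GP] and Carlsson–Chou [CC], and in the top $x$-degree $N$, by Chou [Ch].

### The first theorem

Let $\mu=(a,b,1^p)$ with $a\ge b\ge1$ and $p\ge0$. A *configuration* $\sigma$ consists of a decomposition into labelled blocks
$$[n]=L\sqcup A\sqcup C_1\sqcup\dots\sqcup C_b,\qquad |L|=p,\quad |A|=a-b,\quad C_j=\{c_j<d_j\},$$
together with a subset $E\subseteq[b]$. The pairs $C_j$ with $j\in E$ are called *marked*. There are $n!/(p!\,(a-b)!)$ configurations. Put
$$T=\begin{cases}\{c_j:j\in E\}&\text{if }1\notin E,\\ \{c_j:j\in E\}\cup L&\text{if }1\in E.\end{cases}$$
The *reading order* lists $T$ in decreasing order and then $[n]\setminus T$ in increasing order. Let $L^+$ be the set of elements of $L$ read after $c_1$. For $i\notin T$ and $k\in[b]$, put
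$$r_k(i)=\begin{cases}0&\text{if }k\in E\text{ and }c_k>i,\\ \#\{u\in C_k:u\ge i\}&\text{otherwise.}\end{cases}$$
Define $P_i\subseteq[b]$ by
$$P_i=\begin{cases}
\varnothing& i\in L,\\
\{k<j:\text{no element of }C_k\text{ is read before }i\}& i\in C_j\cap T,\\
\{k:r_k(i)>r_j(i)\}\cup\{k<j:r_k(i)=r_j(i)\}& i\in C_j\setminus T,\\
\{k:r_k(i)>0\}& i\in A.
\end{cases}$$
Finally, set
$$m_\sigma=\prod_{i\in T}x_i\ \prod_{i\in L^+}x_i\ \prod_{i=1}^n y_i^{|P_i|}.$$

For example, take $\mu=(4,3,1)$, $L=\{5\}$, $A=\{3\}$, $C_1=\{2,7\}$, $C_2=\{4,6\}$, $C_3=\{1,8\}$ and $E=\{3\}$. Then $m_\sigma=x_1x_5\,y_1^2y_3^3y_6$.

The *coinvariant algebra* in a set of variables is the polynomial ring modulo the elementary symmetric polynomials of positive degree.

**Theorem A.** *Let $\Bbbk$ be any field or $\mathbb Z$. For each $L$ and each $A$, choose sets $\mathcal G_L$ and $\mathcal G'_A$ of homogeneous polynomials representing bases of the coinvariant algebras over $\Bbbk$ in $(x_i)_{i\in L}$ and $(y_i)_{i\in A}$, respectively. Then*
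$$\{\,m_\sigma\, g\,g' : \sigma\text{ a configuration},\ g\in\mathcal G_{L(\sigma)},\ g'\in\mathcal G'_{A(\sigma)}\,\}$$
*is a basis of $R_{(a,b,1^p)}(\Bbbk)$. In particular, this module is free of rank $n!$.*

Choosing Artin monomials for $g$ and $g'$ gives a monomial basis. The theorem has the same form as [ARR, Theorem 1.5], which treats $b=1$ over $\mathbb Q$ with different monomials.

Transposing $\mu$ interchanges $x$ and $y$. So Theorem A gives a basis whenever $\mu_3\le1$ or $\mu_2\le2$, that is, whenever $\mu\not\supseteq(3,3,2)$. This class contains the three families of shapes listed above. The smallest new shapes are $(3,3,1)$ and $(3,2,2)$.

### The second theorem

Now let $\mu$ be any partition with at least two rows. A *filling* is a bijection $\sigma$ from the cells to $[n]$. Call it *almost decreasing* if the entries decrease up every column with exactly one exception: in one column $\delta$, the top entry $u$ is larger than the entry beneath it.

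For such a filling put $h=h_\delta$, and let $\sigma^-$ be $\sigma$ with $u$ erased. The *level* $\ell(i)$ of an entry $i$ is its row, except that $\ell(u)=h-2$. Column $k$ is *open* at an entry $i$ of level $r$ if
$$h_k>r\qquad\text{and}\qquad \sigma^-(r+1,k)<i<\sigma^-(r,k),$$
where a missing entry imposes no condition. Define sets of columns $Q_i$ as follows.

* $Q_u$ consists of all columns open at $u$.
* $Q_i=\varnothing$ for the entry $i$ directly beneath $u$.
* For any other entry $i$, in column $j$, the set $Q_i$ consists of the columns $k$ open at $i$ such that either $k<j$, or $k=\delta$ and $\ell(i)=h-2$.

**Theorem B.** *The monomials*
$$m'_\sigma=\prod_{i=1}^n x_i^{\ell(i)}y_i^{|Q_i|}\qquad(\sigma\text{ almost decreasing})$$
*form a basis of the component of $x$-degree $N-1$ of $R_\mu(\mathbb Q)$. Equivalently, the polynomials $m'_\sigma(\partial)\Delta_\mu$ form a basis of the component of $x$-degree $1$ of $\mathbf H_\mu$.*

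By transposition there is a corresponding statement for the $y$-degree. Unlike Theorem A, Theorem B uses Haiman's theorem and the Haglund–Haiman–Loehr formula. We do not obtain a basis of the whole module when $\mu\supseteq(3,3,2)$.

### Methods

We use the orbit harmonics approach of Garsia and Haiman [GH]. Lemma 1 is a variant of their symmetry criterion (see [AG]) that needs only the *average* degree. Triangular products of linear factors, with blocks ordered by remaining size, go back to [GP] and are used in [AG]. Sums of tensor products of coinvariant algebras appear in [CC], and the outline of Section 4 follows Chou's treatment of the top degree.

The main new ingredient is the reading order. The leg $L$ is always read together with $c_1$, in a direction that depends on whether $C_1$ is marked.

## 2. A determinant criterion

Let $\Bbbk$ be an infinite field and put $D=N+N'$. Choose $\alpha_0,\alpha_1,\ldots\in\Bbbk$, with repetitions allowed, and distinct $\beta_1,\beta_2,\ldots\in\Bbbk$. Let $\xi_r$ ($r\ge0$) and $\eta_j$ ($j\ge1$) be the coordinate functionals of the Newton bases
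$$\prod_{0\le s<r}(x-\alpha_s)\ \text{ of }\Bbbk[x],\qquad \prod_{1\le k<j}(y-\beta_k)\ \text{ of }\Bbbk[y].$$
Define a linear form $\Lambda$ on the polynomial ring in $2n$ variables by
$$\Lambda\Big(\prod_i f_i(x_i,y_i)\Big)=\det\big((\xi_r\otimes\eta_j)(f_i)\big)_{i\in[n],\ (r,j)\in\mu}.$$

The value $(\xi_r\otimes\eta_j)(x^sy^t)$ is zero unless $s\ge r$ and $t\ge j-1$, and it is $1$ when both are equalities. Hence
$$\Lambda(f)=\varphi(f)\quad\text{if }\deg f\le D,\qquad\text{and both vanish if }\deg f<D.\tag{1}$$

The functionals $\eta_1,\dots,\eta_j$ span the same space as the evaluations at $\beta_1,\dots,\beta_j$. Applying this in each row of $\mu$ gives a constant $\kappa\ne0$ such that
$$\Lambda\Big(\prod_i f_i(x_i,y_i)\Big)=\kappa\det\big(\xi_r(f_i(x,\beta_j))\big)_{i\in[n],\ (r,j)\in\mu}.\tag{2}$$

Write $\bar f$ for the homogeneous part of $f$ of highest total degree.

**Lemma 1.** *If nonzero polynomials $f_1,\dots,f_s,g_1,\dots,g_s$ satisfy $\sum_i(\deg f_i+\deg g_i)=sD$, then*
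$$\det\big(\Lambda(f_ig_j)\big)=\det\big(\varphi(\bar f_i\bar g_j)\big).$$

*Proof.* Consider the term of a permutation $\pi$ in the two determinants. If $\deg f_i+\deg g_{\pi(i)}<D$ for some $i$, both terms vanish. Otherwise the hypothesis forces $\deg f_i+\deg g_{\pi(i)}=D$ for all $i$, and the terms agree by (1). ∎

**Lemma 2.** *The bilinear form $\Lambda(fg)$ has rank at least $\dim R_\mu(\Bbbk)$.*

*Proof.* The form $\varphi(fg)$ is nondegenerate on $R_\mu(\Bbbk)$ and pairs degree $d$ with degree $D-d$. Apply Lemma 1 to homogeneous representatives of a pair of dual bases. ∎

## 3. Proof of Theorem A

Until the end of Section 3.4, $\Bbbk$ is an infinite field. Take $\alpha_0=\alpha_1=0$, and take $\alpha_2,\dots,\alpha_{p+1}$ distinct and nonzero.

### 3.1. A deformed algebra

A *placement* is a decomposition $(L,A,C_1,\dots,C_b)$ as in Section 1, together with bijections
$$\rho:L\to\{\alpha_2,\dots,\alpha_{p+1}\},\qquad \rho':A\to\{\beta_{b+1},\dots,\beta_a\}.$$
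Let $M$ be the product, over all placements, of copies of $\Bbbk[\varepsilon_1,\dots,\varepsilon_b]/(\varepsilon_1^2,\dots,\varepsilon_b^2)$. Then $\dim M=n!$. Map the polynomial ring to $M$ by substituting, in the factor of each placement,
$$(x_i,y_i)\longmapsto\begin{cases}(\rho(i),\beta_1)&i\in L,\\ (0,\rho'(i))&i\in A,\\ (\varepsilon_j,\beta_j)&i=c_j,\\ (-\varepsilon_j,\beta_j)&i=d_j.\end{cases}$$

We have $\xi_0(f)=f(0)$ and $\xi_1(f)=f'(0)$. The functionals $\xi_0,\dots,\xi_{p+1}$ span the same space as
$$f(0),\ f'(0),\ f(\alpha_2),\ \dots,\ f(\alpha_{p+1}).$$
Make this change of basis in (2) for the first column of $\mu$. Then take the Laplace expansion that groups the value and the derivative at each point $(0,\beta_j)$, $j\le b$.

The minor $f'(0)g(0)-f(0)g'(0)$ is the coefficient of $\varepsilon$ in $f(\varepsilon)g(-\varepsilon)$. So, up to a nonzero constant, $\Lambda(f)$ is a signed sum over all placements of the coefficient of $\varepsilon_1\cdots\varepsilon_b$ in the image of $f$. Therefore $\Lambda(fg)$ is the pullback of a *nondegenerate* bilinear form on $M$. Lemma 2 gives
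$$\dim R_\mu(\Bbbk)\le n!.\tag{3}$$

For a configuration $\tau$, let $M_\tau$ be spanned by the elements $\prod_{j\in E(\tau)}\varepsilon_j$ in the factors whose decomposition is that of $\tau$. Then $M=\bigoplus_\tau M_\tau$, and $M_\tau$ is the space of functions of $(\rho,\rho')$.

### 3.2. Triangularity

For a configuration $\sigma$ put
$$F_\sigma=\prod_{i\in T}x_i\ \prod_{i\in L^+}x_i\ \prod_{i=1}^n\prod_{k\in P_i}(y_i-\beta_k),$$
so that $\bar F_\sigma=m_\sigma$. For a statement $X$, let $[X]$ be $1$ if $X$ is true and $0$ otherwise. Define the *key* of $\sigma$ to be
$$\Big(|E|,\ [1\notin E],\ -\sum_{i\in T}i\Big).$$
The *code* of an entry $i$ is $0$ if $i\in L$ and $1+|P_i|$ otherwise. Order the configurations lexicographically by key, and then lexicographically by the sequence of codes in reading order. Break any remaining ties arbitrarily.

**Proposition 3.** *If $f$ is a polynomial and the image of $F_\sigma f$ has a nonzero component in $M_\tau$, then $\tau\ge\sigma$.*

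*Proof.* Symbols without an argument refer to $\sigma$. In any factor of $M$, the image of $F_\sigma$ is a scalar times a monomial in the $\varepsilon_j$. In some factor belonging to $\tau$, this image is nonzero and the monomial divides $\prod_{j\in E(\tau)}\varepsilon_j$. This has three consequences.

1. If $k\in P_i$, then $i\notin C_k(\tau)$. If $1\in P_i$, then also $i\notin L(\tau)$.
2. Each element of $T\cup L^+$ lies in $L(\tau)$ or in a marked pair of $\tau$, and no pair contains two such elements.
3. $T\cap L^+\subseteq L(\tau)$, because $x_i^2$ maps to zero for $i\notin L(\tau)$.

**Step 1.** *The key of $\tau$ is at least that of $\sigma$. If the keys are equal, then $T(\tau)=T$ and $L^+\subseteq L(\tau)$.*

Suppose first that $1\notin E$. Then $1\in P_i$ for every $i\in T$. By facts 1 and 2, the $|E|$ elements of $T$ lie in distinct marked pairs of $\tau$ other than $C_1(\tau)$. So $|E(\tau)|\ge|E|$.

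If equality holds, these are all the marked pairs of $\tau$. Thus $1\notin E(\tau)$. Since $L^+$ is disjoint from $T$, fact 2 gives $L^+\subseteq L(\tau)$. Moreover, $T(\tau)$ is obtained from $T$ by replacing each element by the minimum of its pair in $\tau$. This either leaves $T$ unchanged or strictly decreases its sum.

Suppose next that $1\in E$. Then $|T|=p+|E|$, so fact 2 again gives $|E(\tau)|\ge|E|$. If equality holds, $T$ consists of $L(\tau)$ and one element from each marked pair of $\tau$. If in addition $1\notin E(\tau)$, the key of $\tau$ is larger. If $1\in E(\tau)$, then $T(\tau)$ is obtained from $T$ by replacing the elements outside $L(\tau)$ by the minima of their pairs, and we conclude as before. Finally, $L^+\subseteq T$ in this case, so $L^+\subseteq L(\tau)$ by fact 3.

**Step 2.** Assume that the keys are equal and $\tau\ne\sigma$. The two configurations have the same set $T$, and hence the same reading order. Since $T$ and the blocks determine $E$, there is a first entry $i$ in reading order that lies in differently labelled blocks in $\sigma$ and $\tau$.

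Given $T$, the code of an entry $v$ depends only on its block and the blocks of the entries read before it. This is clear for $v\in T$. For $v\notin T$, all of $T$ and all entries smaller than $v$ have been read, and their blocks determine every $r_k(v)$. So the two code sequences agree before $i$. It remains to show that $i$ has larger code in $\tau$.

We claim that $i\notin L(\tau)$. Suppose otherwise. Then $i\notin L$, and there are two cases.

* *The entry $i$ equals $c_1$ or is read after $c_1$.* Every element of $L$ is then either read before $i$ or contained in $L^+$. Hence $L\cup\{i\}\subseteq L(\tau)$, contradicting $|L(\tau)|=p$.
* *The entry $i$ is read before $c_1$.* If $i\in T$, no element of $C_1$ has been read, so $1\in P_i$. If $i\notin T$, then $1\notin E$ and $i<c_1$, so $r_1(i)=2$ and again $1\in P_i$. Both contradict fact 1.

This proves the claim. If $i\in L$, its code is $0$ in $\sigma$ and positive in $\tau$, and we are done.

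If $i\notin L$, form the following list of blocks. For $i\in T$, list the pairs $C_k$ of which no element has yet been read, by increasing $k$. For $i\notin T$, list the pairs with $r_k(i)>0$ by decreasing $r_k(i)$, breaking ties by increasing $k$, and put $A$ last.

The list of labels is the same for $\sigma$ and $\tau$. In each configuration it contains the block of $i$, and $P_i$ indexes exactly the blocks preceding that block. By fact 1, the block of $i$ in $\tau$ does not precede its block in $\sigma$. It therefore comes later, so the code of $i$ is larger in $\tau$. ∎

**Corollary 4.** *The images of the $n!$ polynomials $F_\sigma gg'$ form a basis of $M$.*

*Proof.* By Proposition 3 it suffices to examine the components in $M_\sigma$. The component of $F_\sigma gg'$ there is $g(\rho)g'(\rho')$ times a function of $(\rho,\rho')$ that depends only on $\sigma$. That function vanishes nowhere, since $\rho(i)\ne0$ for $i\in L$ and $y_i$ does not map to $\beta_k$ for $k\in P_i$.

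The $p!$ elements of $\mathcal G_L$ span $\Bbbk[x_i:i\in L]$ over the symmetric polynomials, which are constant on the set of all $\rho$. Hence they restrict to a basis of the functions on this set of $p!$ points. The same holds for $\mathcal G'_A$. So the products $g(\rho)g'(\rho')$ form a basis of $M_\sigma$. ∎

### 3.3. The average degree

**Lemma 5.** *The average degree of the polynomials $F_\sigma gg'$ is $D/2$.*

*Proof.* For $\mu=(a,b,1^p)$ we have
$$N=b+2p+\binom p2,\qquad N'=2\binom b2+b(a-b)+\binom{a-b}2.$$
The coinvariant algebra in $s$ variables has Hilbert series $\prod_{i=1}^s(1+q+\dots+q^{i-1})$. So $g$ and $g'$ have average degrees $\frac12\binom p2$ and $\frac12\binom{a-b}2$. Now choose $\sigma$ uniformly at random.

*The $x$-degree of $m_\sigma$.* The marked pairs contribute $b/2$ on average. An element $i\in L$ has exponent $[i>c_1]$ if $1\notin E$, and exponent $1+[i<c_1]$ if $1\in E$. These two numbers add up to $2$. Hence the average $x$-degree is $b/2+p$.

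*The $y$-degree from $A$.* For $i\in A$, the condition $k\in P_i$ means $i<d_k$ if $k\notin E$, and $c_k<i<d_k$ if $k\in E$. For a random element of $A$, these events have probabilities $2/3$ and $1/3$. So $A$ contributes $b(a-b)/2$ on average.

*The $y$-degree from the pairs.* For $j<k$ consider
$$\#\{i\in C_j:k\in P_i\}+\#\{i\in C_k:j\in P_i\}.$$
This number depends only on $E\cap\{j,k\}$ and on the word recording the blocks of the four elements of $C_j\cup C_k$ in increasing order. The definition of $P_i$ gives the following values.

| $E\cap\{j,k\}$ | $jjkk$ | $jkjk$ | $jkkj$ | $kjjk$ | $kjkj$ | $kkjj$ | sum |
|---|---|---|---|---|---|---|---|
| $\varnothing$ | 1 | 0 | 1 | 1 | 2 | 2 | 7 |
| $\{j\}$ | 1 | 0 | 1 | 0 | 1 | 0 | 3 |
| $\{k\}$ | 1 | 1 | 2 | 1 | 2 | 2 | 9 |
| $\{j,k\}$ | 1 | 1 | 2 | 0 | 1 | 0 | 5 |

The $24$ cases are equally likely and their values add up to $24$. So the pairs contribute $\binom b2$ on average.

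Adding all contributions gives $N/2+N'/2$. ∎

### 3.4. Conclusion

By Corollary 4 and the nondegeneracy of the form on $M$, the Gram matrix of the $F_\sigma gg'$ with respect to $\Lambda$ is nonsingular. By Lemmas 5 and 1, the Gram matrix $G$ of the $m_\sigma gg'$ with respect to $\varphi$ is nonsingular. These $n!$ elements are therefore independent in $R_\mu(\Bbbk)$, and by (3) they form a basis.

The construction of $R_\mu$ commutes with field extension, so the result holds over finite fields too.

Over $\mathbb Z$, the chosen coinvariant bases reduce to bases modulo every prime. Thus $\det G$ is nonzero modulo every prime, and $\det G=\pm1$. Now $R_\mu(\mathbb Z)$ embeds in $R_\mu(\mathbb Q)$. The coordinates of an integer polynomial $f$ in our basis are obtained by applying $G^{-1}$ to the integers $\varphi(f\,m_\sigma gg')$, so they are integers. This proves Theorem A. ∎

## 4. Proof of Theorem B

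Work over $\mathbb Q$ and take all $\alpha_r=0$.

### 4.1. The Hilbert series

Haiman's theorem [H] and the formula of [HHL] give
$$\operatorname{Hilb}(R_\mu;q,t)=\sum_{\sigma}t^{\operatorname{maj}\sigma}q^{\operatorname{inv}\sigma},\tag{4}$$
summed over all fillings, where $t$ records the $x$-degree and $q$ the $y$-degree. We state the statistics with the usual order on the entries reversed:
$$\operatorname{maj}\sigma=\sum_j\sum_{r=1}^{h_j-1}(h_j-r)\,[\sigma(r,j)<\sigma(r-1,j)],\qquad \operatorname{inv}\sigma=\sum_{j<k}\sum_{r=0}^{h_k-1}I^{jk}_r.$$
Here, with $w_r=\sigma(r,j)$ and $v_r=\sigma(r,k)$,
$$I_r^{jk}=\begin{cases}[w_r<v_r]+[v_{r+1}<w_r]-[w_{r+1}<w_r]&r<h_k-1,\\ [w_r<v_r]&r=h_k-1.\end{cases}$$
The fillings with $\operatorname{maj}\sigma=N-1$ are exactly the almost decreasing ones.

### 4.2. The deformed algebra

For $B\subseteq[n]$, let $\mathcal C(B)$ be the coinvariant algebra in $(x_i)_{i\in B}$. Put
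$$M=\prod_{(B_1,\dots,B_a)}\mathcal C(B_1)\otimes\dots\otimes\mathcal C(B_a),$$
where the product is over ordered set partitions of $[n]$ with $|B_j|=h_j$. Map the polynomial ring to $M$ by $x_i\mapsto x_i$ and $y_i\mapsto\beta_j$ for $i\in B_j$. This map preserves the $x$-degree.

Recall the classical Poincaré duality of $\mathcal C(B)$: the form sending a monomial to its coefficient in the Vandermonde determinant descends to $\mathcal C(B)$ and gives a nondegenerate pairing. Expanding (2) along the columns of $\mu$ shows that $\Lambda(fg)$ is the pullback of a nondegenerate form on $M$. This form pairs $M_{N-1}$ perfectly with $M_1$.

Let $|B|=s$. A monomial of the top degree $\binom s2$ is nonzero in $\mathcal C(B)$ exactly when its exponents are a permutation of $0,\dots,s-1$.

By duality with the linear forms, the part of degree $\binom s2-1$ is the space of vectors in $\mathbb Q^B$ with coordinate sum zero. A monomial of this degree is zero unless its exponents are $0,\dots,s-1$ with one value $r+1$ replaced by a second copy of $r$. In that case it equals $\pm(\mathbf e_u-\mathbf e_w)$, where $u$ and $w$ carry the exponent $r$. The vectors $\mathbf e_u-\mathbf e_{\min B}$, for $u\ne\min B$, form a basis.

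For an almost decreasing filling $\tau$, let $b_\tau$ be the monomial $\prod_i x_i^{\ell_\tau(i)}$ in the factor of $M$ given by the columns of $\tau$. In column $\delta(\tau)$, the entry beneath $u(\tau)$ is the minimum of the column. By the preceding description, the $b_\tau$ form a basis of $M_{N-1}$.

**Proposition 6.** *The images of the polynomials*
$$F'_\sigma=\prod_i x_i^{\ell(i)}\prod_{k\in Q_i}(y_i-\beta_k)\qquad(\sigma\text{ almost decreasing})$$
*form a basis of $M_{N-1}$.*

*Proof.* Read the entries by decreasing level, and in increasing order within each level. Order the fillings lexicographically by $h$, then by $-\sum_i i\,\ell(i)$, then by the sequence of the $|Q_i|$ in reading order. Break ties arbitrarily.

The coefficient of $b_\sigma$ in $F'_\sigma$ is nonzero, because $Q_i$ never contains the column of $i$. Suppose that $b_\tau$ occurs in $F'_\sigma$ with $\tau\neq\sigma$. We show that $\tau>\sigma$.

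On each column $j\ne\delta(\tau)$ of $\tau$, the values of $\ell_\sigma$ must be $0,\dots,h_j-1$. On column $\delta(\tau)$ the same holds with some $r+1$ replaced by $r$. Comparing with the multiset of all values of $\ell_\sigma$ gives $r=h(\sigma)-2$. Hence $h(\tau)\ge h(\sigma)$.

Suppose that $h(\tau)=h(\sigma)=h$. Expanding $\mathbf e_u-\mathbf e_w$ in the basis above shows that $\ell_\sigma(u(\tau))=h-2$. So $\ell_\tau$ is obtained from $\ell_\sigma$ by rearranging the distinct values within each column of $\tau^-$ so that smaller entries get larger values. By the rearrangement inequality,
$$\sum_i i\,\ell_\tau(i)\le\sum_i i\,\ell_\sigma(i),$$
with equality only if $\ell_\tau=\ell_\sigma$.

It remains to treat $\ell_\tau=\ell_\sigma$. Let $i$ be the first entry in reading order lying in different columns of $\sigma$ and $\tau$, and let $r=\ell(i)$. If $r\le h-2$, the entries already read determine $\delta$: it is the unique column of height $h$ with no entry of level $h-1$.

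List, by increasing index, the columns $k$ satisfying the following conditions:

* $h_k>r$;
* no entry of level $r$ in column $k$ has yet been read;
* the smallest entry of level $r+1$ in column $k$, if there is one, is less than $i$.

If $r=h-2$, move $\delta$ to the front if it is on the list, and append it at the end otherwise.

This list depends only on $\ell$, $i$ and the columns of the entries already read. In each filling it contains the column of $i$, and $Q_i$ is exactly the set of columns preceding that column. The same description applies to the earlier entries, so their sets $Q$ agree in the two fillings.

Since $F'_\sigma$ is nonzero in the factor of $\tau$, the column of $i$ in $\tau$ is not in $Q_i(\sigma)$. Hence $|Q_i(\tau)|>|Q_i(\sigma)|$, and $\tau>\sigma$. ∎

### 4.3. The total degree

**Lemma 7.** *Summing over the almost decreasing fillings,*
$$\sum_\sigma\sum_i|Q_i|=\sum_\sigma\operatorname{inv}\sigma.$$

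*Proof.* Fix $\delta$ and two columns $j<k$, and write $I_r=I_r^{jk}$. Let $S_r$ count the entries $i$ of level $r$ that lie in one of the two columns and whose set $Q_i$ contains the other. Then $S_r=0$ for $r\ge h_k$. It suffices to show that $\sum_{r<h_k}(I_r-S_r)$ sums to zero over the fillings with this $\delta$.

The *$r$-swap* exchanges the entries of columns $j$ and $k$ in each of the rows $0,\dots,r$. Call $r<h_k$ *exceptional* if $\delta\in\{j,k\}$ and $r\ge h-2$. If $r$ is not exceptional, then
$$I_r=[v_{r+1}<w_r<v_r],\qquad S_r=[w_{r+1}<v_r<w_r],$$
where missing entries impose no condition. In either event, both $w_r$ and $v_r$ exceed every entry of the two columns in row $r+1$. So the $r$-swap is a bijection between the fillings with $I_r=1$ and those with $S_r=1$.

Let $I$ and $S$ be the sums of $I_r$ and $S_r$ over the exceptional $r$. If there are any exceptional $r$, put $w=w_{h-2}$ and $v=v_{h-2}$. There are three cases.

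*Case 1: $\delta=k$.* Put $w'=w_{h-1}$, so that $w'<w$. Then
$$I=[w<v]+[u<w]-1+[w'<u]=[w<v]+[w'<u<w]=S.$$

*Case 2: $\delta=j$ and $h_k=h-1$.* Here $w<u$, and
$$I=[w<v<u]+[u<v],\qquad S=[v<w<u]+[u<v].$$
The $(h-2)$-swap exchanges the events $w<v<u$ and $v<w<u$.

*Case 3: $\delta=j$ and $h_k=h$.* Put $v'=v_{h-1}$, so that $v'<v$ and $w<u$. Then
$$I=[w<v]+[v'<w]+[u<v'],\qquad S=1+[v<w]+[v'<u<v].$$
Checking the six possible orders of $w,u,v',v$ gives
$$\begin{aligned}I-S={}&[w<u<v'<v]-[w<v'<u<v]\\&+[v'<w<v<u]-[v'<v<w<u].\end{aligned}$$
Interchanging the two top entries $u$ and $v'$ exchanges the first two events. The $(h-2)$-swap exchanges the last two.

In each case $I-S$ sums to zero. ∎

### 4.4. Conclusion

Let $s$ be the number of almost decreasing fillings. By (4), the component of $R_\mu(\mathbb Q)$ of $x$-degree $N-1$ has dimension $s$. Choose bihomogeneous polynomials $f_1,\dots,f_s$ representing a basis of it. Choose bihomogeneous $g_1,\dots,g_s$ of $x$-degree $1$ representing the dual basis with respect to $\varphi$.

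Lemma 1 gives $\det(\Lambda(f_ig_j))=1$, so the $g_j$ are independent in $M_1$. Since $\dim M_1=\dim M_{N-1}=s$, they form a basis of $M_1$. Proposition 6 now gives
$$\det\big(\Lambda(F'_\sigma g_j)\big)\ne0.$$

By (4) and Lemma 7, $\sum_\sigma\deg F'_\sigma=\sum_i\deg f_i$. So Lemma 1 applies to the $F'_\sigma$ and the $g_j$, and yields
$$\det\big(\varphi(m'_\sigma g_j)\big)\ne0.$$
Thus the $s$ monomials $m'_\sigma$ are independent in a space of dimension $s$. This proves Theorem B. ∎
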